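\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
\LARGE\textbf{Classification and connection formulas for all real solutions
of the multicomponent second Painlev\'e equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the behavior as $x\to\pm\infty$ of every real solution of the system
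$u_k''=(x-\ve_k-2|u|^2)u_k$, where $\ve_1<\dots<\ve_n$ and $n$ is arbitrary.
At $-\infty$ the solutions are parametrized by $n$ complex amplitudes.
At $+\infty$ they fall into exactly $n+1$ types: either one component grows like
$\pm\sqrt{x/2}$ while the earlier ones decay and the later ones oscillate, or all
components decay like Airy functions. For each type we prove an explicit and
bijective connection formula. The formula for the generic type was found by
Sinitsyn through a physical WKB argument. We prove it, find the formulas for all
separatrix solutions, and show that no other behavior occurs.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The connection problem for the real solutions of $u''=xu-2u^3$ was solved by
Its and Kapaev \cite{IK}; see also \cite{DZ} and \cite{FIKN}. Every nonzero
solution oscillates as $x\to-\infty$. As $x\to+\infty$ it either oscillates
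around $\pm\sqrt{x/2}$ or is asymptotic to a multiple of the Airy function, and
the parameters at the two ends are related by explicit formulas.

Much less is known about the system
\[
(P_n):\quad \frac{d^2u_k}{dx^2}=\bigl(x-\ve_k-2|u|^2\bigr)u_k\quad(1\le k\le n),
\qquad |u|^2=u_1^2+\dots+u_n^2,
\]
where $\ve_1<\dots<\ve_n$ are real. It describes the passage of $n$ coupled
oscillators through a symmetry breaking bifurcation. With $u$ replaced by $iu$,
it appears in the work of Claeys and Doeraene \cite{CD} on the Airy point
process, which concerns solutions decaying at $+\infty$. Recently Sinitsyn found
connection formulas for generic real solutions, for $n=2$ in \cite{S1} and for
arbitrary $n$ in \cite{S2}. The derivation in \cite{S1} uses the independent
crossing approximation for a multistate Landau--Zener problem, and the result is
tested numerically. That paper also notes the existence of unstable solutions
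with exponentially decaying components, and postpones their study. To our
knowledge three questions have remained open: whether the generic formulas can
be proved, which other behaviors occur at $+\infty$, and how those are connected
to $-\infty$. In this paper we answer all three for every $n$.

All solutions below are real. They exist on the whole line: the function
$\mathcal H=|u'|^2+|u|^4+\sum(\ve_k-x)u_k^2$ satisfies $\mathcal H'=-|u|^2$, and
$|u|^2+|u'|^2\le \mathcal H+C$ on bounded intervals. We put
$\eta_x=|x|^{-1/6}\log|x|$ and
\begin{equation}\label{eq:S}
\cS(\alpha)=\sqrt{2\pi}\,e^{\pi i/4}\,
\frac{\alpha\,e^{-\pi|\alpha|^2/2}}{\Gamma(1-i|\alpha|^2)},
\qquad\text{so that}\qquad |\cS(\alpha)|^2=1-e^{-2\pi|\alpha|^2}.
\end{equation}
Thus $\cS$ is a diffeomorphism of $\CC$ onto the open unit disc $\mathbb D$.
Our first result describes the left end.

\begin{theo}\label{th:minus}
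For each solution of $(P_n)$ there is a unique $\alpha\in\CC^n$ such that
\begin{equation}\label{eq:minus}
u_k=\sqrt2\,(\ve_k-x)^{-1/4}
\bigl\{\re\bigl(\alpha_ke^{i\phi_k^-}\bigr)+O(\eta_x)\bigr\}
\qquad(x\to-\infty),
\end{equation}
where $\nu_k=|\alpha_k|^2$ and
\[
\phi_k^-=\frac23(\ve_k-x)^{3/2}+\nu_k\log\bigl(8|x|^{3/2}\bigr)
+\sum_{j\ne k}\nu_j\log\frac{4|x|}{|\ve_k-\ve_j|}.
\]
The map $(u(0),u'(0))\mapsto\alpha$ is a homeomorphism of $\RR^{2n}$ onto $\CC^n$.
\end{theo}

We set $s_k=\cS(\alpha_k)$. The \emph{type} of a solution is the smallest $r$
such that $s_r\notin\RR$. If all $s_k$ are real, the type is $n+1$.

\begin{theo}\label{th:plus}
{\rm(i)} Let $u$ be of type $r\le n$, and put $X=x-\ve_r$ and
$\gamma_k=|\ve_k-\ve_r|^{1/2}$. There are $\sigma=\pm1$,
$c_1,\dots,c_{r-1}\in\RR$ and $\beta_r,\dots,\beta_n\in\CC$ such that, as
$x\to+\infty$,
\begin{align}
u_k&=c_k\,e^{-\gamma_kX}\bigl(1+O(\eta_x)\bigr)&&(k<r),\label{eq:plus1}\\
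\sigma u_r&=(X/2)^{1/2}+(X/2)^{-1/4}
\bigl\{\re\bigl(\beta_re^{-i\phi_r^+}\bigr)+O(\eta_x)\bigr\},\label{eq:plus2}\\
u_k&=(2/\gamma_k)^{1/2}\re\bigl(\beta_ke^{-i\phi_k^+}\bigr)+O(\eta_x)&&(k>r).
\label{eq:plus3}
\end{align}
Here $I_k=|\beta_k|^2$ and
\begin{align*}
\phi_r^+&=\frac{2\sqrt2}{3}X^{3/2}-I_r\log(128X^3),\\
\phi_k^+&=\gamma_kX-\frac23\gamma_k^3-I_k\log(4\gamma_kX)
+\sum_{j>r,\ j\ne k}I_j\log\frac{|\gamma_k-\gamma_j|}{\gamma_k+\gamma_j}
\qquad(k>r).
\end{align*}
Each $(\sigma,c,\beta)\in\{\pm1\}\times\RR^{r-1}\times\CC^{n-r+1}$ occurs for
exactly one solution.

\noindent{\rm(ii)} If $u$ is of type $n+1$, then
$u_k=c_k\,{\rm Ai}(x-\ve_k)(1+O(\eta_x))$ as $x\to+\infty$ for all $k$.
Each $c\in\RR^n$ occurs for exactly one solution.
\end{theo}

The two sets of parameters are related through a sequence of convex
combinations in the closed unit disc.

\begin{theo}[Connection formula]\label{th:conn}
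Define
\begin{equation}\label{eq:Z}
Z_0=1,\qquad Z_k=(1-|s_k|^2)Z_{k-1}+s_k^2\qquad(1\le k\le n).
\end{equation}
{\rm(i)} For a solution of type $r\le n$ we have $|Z_k|<1$ for $k\ge r$, and
\begin{gather}
\sigma=\sgn\im s_r,\qquad \cS(\sqrt2\,\beta_r)=-iZ_n,\label{eq:conn1}\\
\cS(\beta_k)=(s_k-\bar s_kZ_{k-1})\sqrt{\frac{1-|s_k|^2}{1-|Z_k|^2}}
\qquad(k>r).\label{eq:conn2}
\end{gather}
For $k<r$,
\begin{equation}\label{eq:conn3}
c_k=\frac{s_k}{\sqrt{4\pi\gamma_k}}\exp\Bigl(\pi\sum_{j\ge k}\nu_j
-\frac23\gamma_k^3-2\pi I_r-2\sum_{j>r}I_j\arctan\frac{\gamma_j}{\gamma_k}\Bigr).
\end{equation}
{\rm(ii)} For a solution of type $n+1$ we have
$c_k=s_k\exp\bigl(\pi\sum_{j\ge k}\nu_j\bigr)$.
\end{theo}

Since $s$ ranges over $\mathbb D^n$, we obtain the global phase portrait.

\begin{cor}
The type and the sign $\sigma$ divide the space $\RR^{2n}$ of initial data into
$2n+1$ topological cells: two of each dimension $2n,2n-1,\dots,n+1$, and one of
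dimension $n$. The boundary of either cell of type $r$ is the union of all cells
of higher type. The bounded solutions are exactly those of type $n+1$.
\end{cor}

\begin{rem}
For $n=2$ and $r=1$, formulas \eqref{eq:conn1} and \eqref{eq:conn2} agree with
those of \cite{S1}, in whose notation $s_k=\sqrt{1-p_k}\,e^{i\Phi_k}$. For $r=1$
in general the formulas are due to Sinitsyn, and our contribution is the proof.
The types $2,\dots,n$ have no counterpart for the scalar equation. The constants
in the error terms depend on the solution, and the exponent $1/6$ is not optimized.
\end{rem}

We use the isomonodromic deformation method of \cite{FN} and \cite{IN}, and we
justify it by Kitaev's fixed point argument \cite{K}. In Section 2 we attach to
$(P_n)$ two sets of first integrals, one adapted to each end of the line, and
find the algebraic relation between them. Section 3 contains the tools from WKB
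analysis. The two sets are computed asymptotically in Sections 4 and 5, and are
compared in Section 6. A decaying component is exponentially small, so that an
asymptotic computation cannot detect it directly. We handle such components by
an exact equation (Lemma \ref{lem:decay}), which is solved together with the
asymptotic ones.


\section{The associated linear system and its monodromy data}

We write $\omega(y,z)=y_1z_2-y_2z_1$ for $y,z\in\CC^2$, and define the nilpotent
matrix $N(v)$ by $N(v)y=\omega(v,y)v$. Note that $TN(v)T^{-1}=N(Tv)$ if
$\det T=1$. We also use
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
e_\pm=\frac1{\sqrt2}\begin{pmatrix}1\\ \mp i\end{pmatrix}.
\]
Thus $Je_\pm=\pm ie_\pm$ and $\omega(e_+,e_-)=i$.

\subsection{Solutions of $(L)$ and $(D)$}

A \emph{phase point} is a collection of vectors $v_k=(u_k,p_k)^{\rm T}\in\RR^2$,
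$1\le k\le n$. For a phase point and $x\in\RR$ we consider
\begin{align*}
(L):\quad&\frac{\partial\Psi}{\partial\lambda}=B\Psi,&
B&=\begin{pmatrix}0&-1\\ \lambda-x+|u|^2&0\end{pmatrix}
+\sum_{k=1}^n\frac{N(v_k)}{\lambda-\ve_k},\\
(D):\quad&\frac{\partial\Psi}{\partial x}=U\Psi,&
U&=\begin{pmatrix}0&1\\ x-2|u|^2-\lambda&0\end{pmatrix}.
\end{align*}
A Lax pair of this kind appears in \cite{CD}. The system $(P_n)$ reads
$v_k'=U(\ve_k)v_k$, and it implies $B_x-U_\lambda=[U,B]$. Indeed, the residues
of the two sides agree because $N(v_k)'=[U(\ve_k),N(v_k)]$, and both polynomial
parts equal $\bigl(\begin{smallmatrix}0&0\\2u\cdot p&0\end{smallmatrix}\bigr)$.
Since $B$ is traceless, $\omega(\psi,\chi)$ is independent of $\lambda$ for any
solutions $\psi,\chi$ of $(L)$.

Put $\theta=\frac23\lambda^{3/2}-x\lambda^{1/2}$. In the gauge
$y=\lambda^{\sigma_3/4}\Psi$ the matrix of $(L)$ is
$\theta_\lambda J+M+O(\lambda^{-3/2})$, where $M=O(\lambda^{-1/2})$ is symmetric
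and traceless, hence off-diagonal in the basis $e_\pm$. By the theory of
irregular singular points (see \cite{W} or \cite[Chapter 1]{FIKN}), there are
unique solutions of $(L)$ with
\begin{equation}\label{eq:fg}
\begin{aligned}
f&=e^{\pi i/4}\lambda^{-\sigma_3/4}\bigl(e_++O(\lambda^{-1/2})\bigr)e^{i\theta}
&&(-\tfrac{2\pi}3<\arg\lambda<\tfrac{4\pi}3),\\
g&=e^{\pi i/4}\lambda^{-\sigma_3/4}\bigl(e_-+O(\lambda^{-1/2})\bigr)e^{-i\theta}
&&(0<\arg\lambda<2\pi)
\end{aligned}
\end{equation}
as $\lambda\to\infty$ in closed subsectors. They are analytic in $(x,v)$, and
their expansions in powers of $\lambda^{-1/2}$ may be differentiated in these
parameters. We regard $f$ and $g$ as functions on the closed upper half plane
without the points $\ve_k$. Let $\Delta_0,\dots,\Delta_n$ be the components of
$\RR\setminus\{\ve_1,\dots,\ve_n\}$, from left to right. By \eqref{eq:fg},
$\omega(g,f)=1$, and by uniqueness $g$ is real on $\Delta_0$. We denote by
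$f^*(\lambda)=\overline{f(\bar\lambda)}$ the solution in the lower half plane,
continued through $\Delta_n$ when necessary.

Near $\ve_k$ there is a unique fundamental matrix of the form
$H_k(\lambda)(\lambda-\ve_k)^{N(v_k)}$ with $H_k$ holomorphic and $H_k(\ve_k)=1$.
The matrix $H_k$ is real on $\RR$ and has determinant $1$. Then $h_k=H_kv_k$ is a
real holomorphic solution. We define the vector $\hat g_k$ by
\[
g=H_k(\lambda)\,|\lambda-\ve_k|^{N(v_k)}\,\hat g_k
\qquad\text{for real $\lambda$ slightly smaller than $\ve_k$}.
\]

\begin{defi}
The \emph{monodromy data} of $(L)$ are the numbers
\begin{gather*}
a_k=\omega(h_k,f),\qquad b_k=\omega(h_k,g)=\omega(v_k,\hat g_k)\qquad(1\le k\le n),\\
F_k=i\,\omega(\bar f,f)\big|_{\Delta_k},\quad
G_k=i\,\omega(g,\bar g)\big|_{\Delta_k},\quad
Z_k=\omega(g,\bar f)\big|_{\Delta_k}\qquad(0\le k\le n).
\end{gather*}
\end{defi}

These numbers and the vectors $\hat g_k$ are continuous in $(x,v)$. The notation
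$Z_k$ will be seen to agree with \eqref{eq:Z}.

\begin{prop}\label{prop:const}
The monodromy data are constant along solutions of $(P_n)$.
\end{prop}
\begin{proof}
As $U$ is traceless and real for real $\lambda$, it suffices to show that $h_k$,
$f$ and $g$ satisfy $(D)$. The operator $\partial_x-U$ preserves solutions of
$(L)$. The solution $(\partial_x-U)h_k$ is holomorphic and vanishes at $\ve_k$,
so it is zero. The solution $(\partial_x-U)f$ is recessive where $f$ is, so it
equals $cf$ with $c$ independent of $\lambda$. In the gauge $y$ we have
$U=-\lambda^{1/2}J+O(\lambda^{-1/2})$ and
$f=e^{\pi i/4}(e_++y_1\lambda^{-1/2}+\cdots)e^{i\theta}$. Hence
$ce_+=(J-i)y_1\in\CC e_-$, and $c=0$. The proof for $g$ is the same.
\end{proof}

\subsection{Relations among the monodromy data}

\begin{prop}\label{prop:alg}
We have $F_n=1$, $G_0=0$, $Z_0=1$, and
\begin{gather}
F_{k-1}=F_k+2\pi|a_k|^2,\quad G_k=G_{k-1}+2\pi|b_k|^2,\quad
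Z_{k-1}=Z_k+2\pi i\,\bar a_kb_k,\label{eq:jump}\\
|Z_k|^2+F_kG_k=1,\label{eq:det}\\
F_jb_k=i(\bar a_k-Z_ja_k),\qquad G_ja_k=i(\bar b_k-\bar Z_jb_k)
\qquad(j=k-1,k).\label{eq:real}
\end{gather}
\end{prop}
\begin{proof}
The first three values follow from \eqref{eq:fg} and the reality of $g$ on
$\Delta_0$. Suppose that a solution $\psi$ in the upper half plane equals
$H_k|\lambda-\ve_k|^{N(v_k)}c$ to the right of $\ve_k$. To the left it has the
same form with $c$ replaced by $c+\pi i\,\omega(v_k,c)v_k$. Moreover
$\omega(v_k,c)=\omega(h_k,\psi)$. Therefore
\[
\omega(\bar\psi,\chi)\big|_{\Delta_{k-1}}
=\omega(\bar\psi,\chi)\big|_{\Delta_k}
-2\pi i\,\overline{\omega(h_k,\psi)}\,\omega(h_k,\chi)
\]
for any two such solutions, which gives \eqref{eq:jump}. Every solution
satisfies $\psi=\omega(\psi,f)g-\omega(\psi,g)f$. In particular,
\begin{equation}\label{eq:conj}
\bar f=Z_jf-iF_jg,\qquad \bar g=\bar Z_jg-iG_jf\qquad\text{on }\Delta_j.
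\end{equation}
Now $\omega(\bar g,\bar f)=1$ is \eqref{eq:det}. Applying $\omega(h_k,\cdot)$ to
\eqref{eq:conj} and using the reality of $h_k$, we obtain \eqref{eq:real}.
\end{proof}

In Sections 2--4 we take as the definition of $s$
\begin{equation}\label{eq:s}
s_k=(2\pi/F_{k-1})^{1/2}\,\bar a_k;
\end{equation}
the equality $s_k=\cS(\alpha_k)$ is proved in Section 4. Since
$1-|s_k|^2=F_k/F_{k-1}$, the map $a\mapsto s$ is a diffeomorphism of $\CC^n$ onto
$\mathbb D^n$. The first relation in \eqref{eq:real} with $j=k-1$ becomes
\begin{equation}\label{eq:b}
\sqrt{2\pi}\,b_k=i\,F_{k-1}^{-1/2}\,(s_k-\bar s_kZ_{k-1}).
\end{equation}
Substituting this into \eqref{eq:jump} gives the recursion \eqref{eq:Z}. Thus $a$
determines all the monodromy data. By induction on $r$, \eqref{eq:Z} and
\eqref{eq:b} also show that
\begin{equation}\label{eq:type}
s_1,\dots,s_{r-1}\in\RR\iff b_1=\dots=b_{r-1}=0 .
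\end{equation}
In this case $Z_{r-1}=1$, and if $r\le n$ then
\begin{equation}\label{eq:br}
\sqrt{2\pi}\,b_r=-2F_{r-1}^{-1/2}\im s_r\in\RR .
\end{equation}

\begin{prop}\label{prop:inj}
For fixed $x$, a phase point is determined by $a=(a_1,\dots,a_n)$.
\end{prop}
\begin{proof}
Let two phase points have the same $a$, and let $Y=(g,f)$ and $\tilde Y$ be the
corresponding matrices. The coefficients in \eqref{eq:conj} are the same for
both, so $K=\tilde YY^{-1}$ is real on every $\Delta_j$. By reflection $K$ is
holomorphic outside the points $\ve_k$. It is $O(\log^2|\lambda-\ve_k|)$ near
them, hence entire.

We estimate $K$ at infinity by using the pair $(g,f)$ for
$\frac\pi3\le\arg\lambda\le\pi$ and the pair $(f^*,f)$ for
$0\le\arg\lambda\le\frac\pi3$. By \eqref{eq:conj} both pairs give the same $K$,
and we get $K=\lambda^{-\sigma_3/4}(1+O(\lambda^{-1/2}))\lambda^{\sigma_3/4}$.
By Liouville's theorem $K=\bigl(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\bigr)$
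is constant. The $(1,1)$ entry of $\tilde B=KBK^{-1}$ tends to $c$ at infinity,
so $c=0$. Hence $f$, $g$ and $h_k=a_kg-b_kf$ are the same for both points, and
so is $v_k=h_k(\ve_k)$.
\end{proof}

The next lemma gives the exact equation for the decaying components.

\begin{lemm}\label{lem:decay}
Let $1\le r\le n+1$ and $a_1^0,\dots,a_{r-1}^0\in\RR$. If $v_k=a_k^0\re\hat g_k$
for all $k<r$, then $b_k=0$, $a_k=a_k^0$ and $v_k=a_k\hat g_k$ for all $k<r$.
\end{lemm}
\begin{proof}
Suppose that $k<r$ and that $g$ is real on $\Delta_{k-1}$, as it is for $k=1$.
Then $\hat g_k$ is real, $v_k=a_k^0\hat g_k$, and $b_k=\omega(v_k,\hat g_k)=0$.
Hence $g=H_k\hat g_k$ is holomorphic at $\ve_k$ and real on $\Delta_k$. Finally
$h_k=a_k^0g$ gives $a_k=a_k^0$. The lemma follows by induction.
\end{proof}


\section{WKB solutions and canonical equations}

\subsection{WKB solutions along a ray}

A traceless system can be written uniquely as
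\begin{equation}\label{eq:TM}
\frac{dy}{d\lambda}=(\Theta J+M)y,\qquad
M=\begin{pmatrix}m_1&m_2\\m_2&-m_1\end{pmatrix}.
\end{equation}
When $M/\Theta$ is small we put $\Omega=(\Theta^2-m_1^2-m_2^2)^{1/2}$, with the
branch close to $\Theta$. The following is a form of Levinson's theorem
\cite[Chapter 3]{CL}.

\begin{lemm}\label{lem:wkb}
Fix a sign $\pm$ and a ray $\lambda=\lambda_0+\rho e^{i\chi}$, $\rho\ge\rho_0$.
Assume that on this ray
\begin{itemize}
\item[\rm(a)] $\re(\mp i\Theta e^{i\chi})\ge|\Theta|/4>0$;
\item[\rm(b)] $M/\Theta$ tends to $0$ and has total variation at most $\delta$;
\item[\rm(c)] $\Phi$ is a function with $\int|\Phi'-\Omega|\,d\rho\le\delta$.
\end{itemize}
If $\delta$ is small, \eqref{eq:TM} has a solution
$y=e^{\pm i\Phi}(e_\pm+O(\delta))$ whose error term tends to $0$ at infinity.
The transition matrix from a point $\lambda'$ of the ray back to an earlier point
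$\lambda$ is $O(|e^{\pm i(\Phi(\lambda)-\Phi(\lambda'))}|)$. The constants are
absolute.
\end{lemm}
\begin{proof}
By (c) we may assume $\Phi'=\Omega$. The matrix $T=1+JM/(\Theta+\Omega)$
satisfies $(\Theta J+M)T=T\,\Omega J$, because $JM=-MJ$ and
$M^2=\Theta^2-\Omega^2$. So $z=T^{-1}y$ solves $z'=(\Omega J-T^{-1}T')z$, and
$\int|T^{-1}T'|\,d\rho=O(\delta)$ by (b). By (a), $|e^{\pm i\Phi}|$ decreases
along the ray. Hence the backward transition matrix of $z'=\Omega Jz$ has norm
$|e^{\pm i(\Phi(\lambda)-\Phi(\lambda'))}|$. Thus $e^{\mp i\Phi}z$ satisfies a
Volterra equation with kernel bounded by $|T^{-1}T'|$. Iterating it from
infinity, or from $\lambda'$, proves the two assertions.
\end{proof}

If $e^{\pm i\Phi}\to0$, any two solutions that are $O(|e^{\pm i\Phi}|)$ have zero
Wronskian. We use this fact to identify the solution of Lemma \ref{lem:wkb} with
$f$, $g$ or $f^*$.

\subsection{The canonical equations}

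Near the origin of each ray we compare $(L)$ with one of the equations
\begin{align*}
(C_1^\pm):\quad&\frac{dy}{dt}=\Bigl(\pm\frac i2J+\frac{N(w)}t\Bigr)y,
&E&=e^{-t/2}t^{\mp i\nu},\\
(C_2):\quad&\frac{dy}{dt}=\Bigl(-iJ+\frac{\sigma_3}{2t}\Bigr)y,
&E&=e^{-t},\\
(C_3):\quad&\frac{dy}{dt}=\Bigl(tJ+2\begin{pmatrix}-\im A&\re A\\
\re A&\im A\end{pmatrix}\Bigr)y,
&E&=e^{-it^2/2}t^{2i|A|^2}.
\end{align*}
Here $\nu=(w_1^2+w_2^2)/2$, and $w\in\CC^2$ and $A\in\CC$ range over bounded
sets. We use rays with $|\arg t|\le\frac\pi3$ for $(C_1^\pm)$ and $(C_2)$, and
the rays $\arg t=\frac{5\pi}6$ and $\arg t=-\frac\pi4$ for $(C_3)$. Let $e=e_+$
for $(C_1^+)$ and $e=e_-$ in the other cases. Lemma \ref{lem:wkb} applies for
large $|t|$. On each ray it gives a unique solution
\[
y^0(t)=E(t)\bigl(e+O(1/t)\bigr),
\]
and it bounds the transition matrix from $t'$ to $t$ by $C|E(t)/E(t')|$ for
$1\le|t|\le|t'|$.

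\begin{lemm}\label{lem:match}
Let $R$ be large. Suppose that, on the segment $1\le|t|\le R$ of one of these
rays, $y$ solves a system whose matrix differs from the canonical one by
$O(R^{-2})$. If $y=\Lambda E(t)(e+O(R^{-1}))$ at $|t|=R$ for a constant
$\Lambda\ne0$, then $y=\Lambda(y^0+O(R^{-1}))$ at $|t|=1$.
\end{lemm}
\begin{proof}
Put $z=(y/\Lambda-y^0)/E$. Variation of constants gives
$|z(\rho)|\le CR^{-1}+CR^{-2}\int_\rho^R(1+|z|)\,d\rho'$, where $\rho=|t|$.
Gronwall's inequality completes the proof.
\end{proof}

\begin{lemm}\label{lem:pole}
Suppose that the matrix of a traceless system differs from that of $(C_1^\pm)$
by a holomorphic function which is $O(R^{-2})$ in $|t|\le R$. Let $H(t)t^{N(w)}$
be its fundamental matrix with $H(0)=1$, put $h=Hw$, and let $y$ be as in Lemma
\ref{lem:match}. Then
\begin{equation}\label{eq:pole}
\omega(h,y)=\Lambda\Bigl(\frac{\omega(w,e_\pm)}{\Gamma(1\pm i\nu)}+O(R^{-1})\Bigr).
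\end{equation}
If moreover $w=O(R^{-1})$, then $y=H(t)t^{N(w)}c$ with
$c=\Lambda(e_\pm+O(R^{-1}))$.
\end{lemm}
\begin{proof}
The $m$-th Taylor coefficient of $H$ is obtained from the previous ones by
inverting $m-{\rm ad}\,N(w)$, and this inverse is $O(1/m)$ by nilpotency. It
follows that $H$ on $|t|\le1$ depends in a Lipschitz way on $w$ and on the
holomorphic part of the matrix, measured on $|t|\le2$. By Lemma \ref{lem:match}
it therefore suffices to prove \eqref{eq:pole} for $(C_1^\pm)$ and $y=y^0$.

In that case $m=\omega(w,y^0)$ satisfies $m''=(\frac14\pm i\nu/t)m$, because
$\omega(w,Jw)=2\nu$. Its behavior at infinity shows that
$m=\omega(w,e_\pm)W_{\mp i\nu,1/2}(t)$, where $W$ is the Whittaker function. We
have $\omega(h,y^0)=m(0)$ and $W_{k,1/2}(0)=1/\Gamma(1-k)$
(\cite[\S13.14]{DLMF}). This proves \eqref{eq:pole}. For the last assertion we
compare instead with $(C_1^\pm)$ at $w=0$, for which
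$y^0=e^{-t/2}e_\pm=H(t)e_\pm$.
\end{proof}

For real $w$ we shall write $A=(w_1+iw_2)/\sqrt2$. Then
\begin{equation}\label{eq:wA}
\nu=|A|^2,\qquad \omega(w,e_+)=-i\bar A,\qquad \omega(w,e_-)=iA .
\end{equation}

\begin{lemm}\label{lem:models}
{\rm(i)} For $(C_2)$ we have $y^0=\sqrt{t/\pi}\,(K_0(t),\,iK_1(t))^{\rm T}$,
where $K_0$ and $K_1$ are modified Bessel functions.

\noindent{\rm(ii)} Let $y^0$ and $\tilde y^0$ be the solutions of $(C_3)$ for the
rays $\arg t=\frac{5\pi}6$ and $\arg t=-\frac\pi4$, respectively. Then
$\omega(y^0,\tilde y^0)=i\,2^{-2i|A|^2}\cS(\sqrt2A)$.
\end{lemm}
\begin{proof}
Part (i) follows from $K_0'=-K_1$, $(tK_1)'=-tK_0$ and
$K_j(t)\sim\sqrt{\pi/(2t)}\,e^{-t}$.

In (ii) we may assume $A\ne0$. For $y=y_+e_++y_-e_-$ the system reads
$y_+'=ity_++2iAy_-$, $y_-'=-ity_--2i\bar Ay_+$. Hence
$y_-''=(4|A|^2-i-t^2)y_-$, and
$\omega(y,\tilde y)=(y_-\tilde y_-'-y_-'\tilde y_-)/(2\bar A)$. Put $\mu=2i|A|^2$
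and $\tau=\sqrt2e^{\pi i/4}t$. In terms of parabolic cylinder functions,
\[
y^0_-=(\sqrt2e^{-3\pi i/4})^{-\mu}D_\mu(-\tau),\qquad
\tilde y^0_-=(\sqrt2e^{\pi i/4})^{-\mu}D_\mu(\tau).
\]
The Wronskian of $D_\mu(-\tau)$ and $D_\mu(\tau)$ with respect to $\tau$ is
$\sqrt{2\pi}\,\mu/\Gamma(1-\mu)$ (\cite[\S12.2]{DLMF}). Therefore
\[
\omega(y^0,\tilde y^0)=2^{-\mu}e^{-\pi|A|^2}\cdot\sqrt2e^{\pi i/4}\cdot
\frac{\sqrt{2\pi}\,iA}{\Gamma(1-\mu)},
\]
which is the assertion.
\end{proof}

Finally we state the fixed point argument of \cite{K} in the form we need.

\begin{lemm}\label{lem:fix}
Let $T$ be a diffeomorphism from a neighborhood of $z_0\in\RR^m$ onto an open
subset of $\RR^m$. Let $\tilde T$ be continuous there with
$|\tilde T-T|\le\delta$. If $\delta$ is small, then $\tilde T(z)=T(z_0)$ for some
$z=z_0+O(\delta)$.
\end{lemm}
\begin{proof}
The map $z\mapsto T^{-1}(T(z_0)+T(z)-\tilde T(z))$ sends a closed ball of radius
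$C\delta$ about $z_0$ into itself. By Brouwer's theorem it has a fixed point.
\end{proof}

From now on $R=|x|^{1/6}$. In Sections 4 and 5 the hypotheses of Lemma
\ref{lem:wkb} hold with $\delta=O(R^{-1})$ on the part $|t|\ge R$ of each ray,
where $t$ is the local variable at its origin. This is verified in Appendix A.


\section{The monodromy data of $(L)$ as $x\to-\infty$}

\subsection{Computation of $a_k$}

Put $\kappa=(\lambda-x)^{1/2}$ and $\kappa_k=(\ve_k-x)^{1/2}$. In the gauge
$y=\kappa^{\sigma_3/2}\Psi$ the system $(L)$ takes the form \eqref{eq:TM} with
\begin{equation}\label{eq:gauge1}
\begin{gathered}
\Theta=\kappa-\sum_j\frac{\kappa_j^2u_j^2+p_j^2}{2\kappa(\lambda-\ve_j)},\qquad
m_1=\frac1{4\kappa^2}-\sum_j\frac{u_jp_j}{\lambda-\ve_j},\\
m_2=\frac{|u|^2}{\kappa}+\sum_j\frac{\kappa_j^2u_j^2-p_j^2}{2\kappa(\lambda-\ve_j)}.
\end{gathered}
\end{equation}
For large negative $x$ and $\alpha\in\CC^n$ we define a phase point by
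\begin{equation}\label{eq:point-}
A_k:=\frac{\kappa_k^{1/2}u_k+i\kappa_k^{-1/2}p_k}{\sqrt2}=\alpha_ke^{i\phi_k^-}.
\end{equation}
These points are not assumed to lie on one solution of $(P_n)$.

\begin{prop}\label{prop:minus}
Uniformly for bounded $\alpha$, the point \eqref{eq:point-} satisfies
\begin{equation}\label{eq:a}
\sqrt{2\pi}\,a_k=\overline{\cS(\alpha_k)}\,
\exp\Bigl(\pi\sum_{j\ge k}\nu_j\Bigr)+O(R^{-1}).
\end{equation}
\end{prop}
\begin{proof}
Since $\kappa_j^2u_j^2+p_j^2=2\nu_j\kappa_j$, the function
\[
\Phi=\frac23\kappa^3-\sum_j\nu_j\log\frac{\kappa-\kappa_j}{\kappa+\kappa_j}
\]
is a primitive of $\Theta$. With principal logarithms, $\Phi-\theta\to0$ at
infinity. On the ray $\lambda=\ve_k+i\rho$, Lemma \ref{lem:wkb} gives
\[
\kappa^{\sigma_3/2}f=e^{\pi i/4}e^{i\Phi}\bigl(e_++O(R^{-1})\bigr)
\qquad\text{for }\ t:=-2i\kappa_k(\lambda-\ve_k)\ge R.
\]
In the disc $|t|\le R$ the matrix of the system is
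$\kappa_kJ+N(w)/(\lambda-\ve_k)+O(1)$, where $w=\kappa_k^{\sigma_3/2}v_k$. In the
variable $t$ this is $(C_1^+)$ with a holomorphic error $O(|x|^{-1/2})$.

Next we use
$(\kappa-\kappa_j)/(\kappa+\kappa_j)=(\lambda-\ve_j)/(\kappa+\kappa_j)^2$. At
$t=R$ we find, up to $O(R|x|^{-1/2})$,
\[
\Phi=\frac23\kappa_k^3+\frac{it}2-\nu_k\log\frac{it}{8|x|^{3/2}}
-\sum_{j\ne k}\nu_j\log\frac{|\ve_k-\ve_j|}{4|x|}-\pi i\sum_{j>k}\nu_j .
\]
So Lemma \ref{lem:pole} applies with
\[
\Lambda=\exp\Bigl(\frac{\pi i}4+i\phi_k^-+\frac\pi2\nu_k+\pi\sum_{j>k}\nu_j\Bigr).
\]
Together with \eqref{eq:wA} it gives
$a_k=-i\Lambda\bar A_k/\Gamma(1+i\nu_k)+O(R^{-1})$. This is \eqref{eq:a}.
\end{proof}

\subsection{Proof of Theorem \ref{th:minus}}

Let $T(\alpha)$ be the value of $a$ given by the main term of \eqref{eq:a}. If
$a=T(\alpha)$, then \eqref{eq:S}, \eqref{eq:jump} and \eqref{eq:s} give, by
descending induction,
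\begin{equation}\label{eq:Fnu}
F_{k-1}=\exp\Bigl(2\pi\sum_{j\ge k}\nu_j\Bigr),\qquad s_k=\cS(\alpha_k).
\end{equation}
In particular $T$ is a diffeomorphism of $\CC^n$.

Fix $\alpha$. By Proposition \ref{prop:minus} and Lemma \ref{lem:fix}, for every
large negative $x$ there is $\alpha'=\alpha+O(R^{-1})$ whose phase point
\eqref{eq:point-} has exactly $a=T(\alpha)$. By Propositions \ref{prop:const} and
\ref{prop:inj}, all these points lie on one solution of $(P_n)$, and it is the
only solution with $a=T(\alpha)$. Replacing $\alpha'$ by $\alpha$ changes the
phases $\phi_k^-$ by $O(\eta_x)$, so this solution satisfies \eqref{eq:minus}.

Every solution arises in this way because $T$ is onto. Formula \eqref{eq:minus}
determines first the moduli $|\alpha_k|$ and then $\alpha$. Hence
$(u(0),u'(0))\mapsto T^{-1}(a)$ is a continuous bijection. By invariance of
domain it is a homeomorphism. \qed


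\section{The monodromy data of $(L)$ as $x\to+\infty$}

\subsection{Phase points with one large component}

Fix $r\le n$ and $\sigma=\pm1$. A common translation of $x$, $\lambda$ and the
$\ve_k$ preserves $(P_n)$ and $(L)$. It also preserves \eqref{eq:fg}, since
$\theta=\frac23(\lambda-x)^{3/2}+O(\lambda^{-1/2})$. So we may assume $\ve_r=0$,
and we put $\ell=x/2$.

Given $z_1,\dots,z_{r-1}\in\RR^2$ and $\beta_r,\dots,\beta_n\in\CC$, set
\[
A_k=\beta_ke^{-i\phi_k^+},\qquad \xi=2\ell^{1/4}\re A_r,\qquad
q=2\ell^{-1/4}\im A_r .
\]
We write $\tilde p_k=p_k-qu_k$ and define a phase point, for large $x$, by
\begin{equation}\label{eq:point+}
\begin{gathered}
v_k=\frac{z_k}x\quad(k<r),\qquad
\frac{\gamma_k^{1/2}u_k+i\gamma_k^{-1/2}\tilde p_k}{\sqrt2}=A_k\quad(k>r),\\
u_r=\sigma\Bigl(\ell+\xi-\frac{q^2}2-\sum_{k\ne r}u_k^2\Bigr)^{1/2},\qquad
\tilde p_r=0 .
\end{gathered}
\end{equation}
We also use the abbreviations
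\begin{align*}
n_k&=2I_r+\sum_{j>k}I_j&&(k\ge r),\\
\psi_k&=\gamma_kx+\frac23\gamma_k^3+2\pi I_r
+2\sum_{j>r}I_j\arctan\frac{\gamma_j}{\gamma_k}&&(k<r).
\end{align*}

\begin{prop}\label{prop:plus}
Uniformly for bounded $(z,\beta)$, the point \eqref{eq:point+} satisfies
\begin{align}
\sqrt{2\pi}\,b_k&=i\,\cS(\beta_k)\,e^{-\pi n_k}+O(R^{-1})&&(k>r),\label{eq:A}\\
\hat g_k&=(2\gamma_k)^{-1/2}e^{-\psi_k}
\bigl((1,-\gamma_k)^{\rm T}+O(R^{-1})\bigr)&&(k<r),\label{eq:B}\\
\sqrt{2\pi}\,b_r&=-\sigma e^{-\pi n_r}+O(R^{-1}),\label{eq:C}\\
Z_n&=i\,\cS(\sqrt2\,\beta_r)+O(R^{-1}).\label{eq:D}
\end{align}
\end{prop}

The rest of this subsection is the proof. We first pass to
$\tilde\Psi=\bigl(\begin{smallmatrix}1&0\\-q&1\end{smallmatrix}\bigr)\Psi$.
With $\tilde v_k=(u_k,\tilde p_k)^{\rm T}$, the matrix of $(L)$ becomes
\begin{equation}\label{eq:shear}
\begin{pmatrix}-q&-1\\ \lambda-x+|u|^2+q^2&q\end{pmatrix}
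+\sum_k\frac{N(\tilde v_k)}{\lambda-\ve_k}.
\end{equation}
In this subsection $\kappa=\lambda^{1/2}$ and $y=\kappa^{\sigma_3/2}\tilde\Psi$.
Then we obtain \eqref{eq:TM} with
\begin{equation}\label{eq:gauge2}
\begin{gathered}
\Theta=\frac{\lambda-\ell+q^2/2}{\kappa}-P,\qquad
P=\sum_{j\ne r}\frac{\ve_ju_j^2+\tilde p_j^2}{2\kappa(\lambda-\ve_j)},\\
m_1=-q+\frac1{4\lambda}-\sum_{j\ne r}\frac{u_j\tilde p_j}{\lambda-\ve_j},\qquad
m_2=\frac\xi\kappa+\sum_{j\ne r}\frac{\ve_ju_j^2-\tilde p_j^2}{2\kappa(\lambda-\ve_j)}.
\end{gathered}
\end{equation}
Thus $\lambda=\ell$ is a double turning point to leading order. We take
\begin{equation}\label{eq:Phi}
\Phi=\frac23\kappa^3-x\kappa
-\sum_{j>r}I_j\log\frac{\kappa-\gamma_j}{\kappa+\gamma_j}
-2I_r\log\frac{\kappa-\sqrt\ell}{\kappa+\sqrt\ell}
\end{equation}
with principal logarithms, so that $\Phi-\theta\to0$ at infinity. The passage to
$\tilde\Psi$ does not alter the form of \eqref{eq:fg}. Hence Lemma \ref{lem:wkb}
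gives, in the gauge $y$,
\begin{equation}\label{eq:gwkb}
g=e^{\pi i/4}e^{-i\Phi}\bigl(e_-+O(R^{-1})\bigr),\qquad
f^*=e^{-\pi i/4}e^{-i\Phi}\bigl(e_-+O(R^{-1})\bigr).
\end{equation}
The first formula holds on the rays of direction $\frac{5\pi}6$ from
$\ve_1,\dots,\ve_n$ and $\ell$. The second holds on the ray of direction
$-\frac\pi4$ from $\ell$. On each ray $|t|\ge R$, with $t$ specified below. All
the expansions of $\Phi$ below are taken at $|t|=R$ and have errors $O(R^{-1})$.

\medskip\noindent
$\bullet$ \underline{Computation of $b_k$ for $k>r$.}
Put $t=-ix(\lambda-\ve_k)/\gamma_k$, so that $\arg t=\frac\pi3$ on the ray. For
$|t|\le R$ the matrix of the system is
\[
-\frac{\ell}{\gamma_k}J+\frac{N(w)}{\lambda-\ve_k}+O(\ell^{1/4}),\qquad
w=\gamma_k^{\sigma_3/2}\tilde v_k .
\]
In the variable $t$ this is $(C_1^-)$ with a holomorphic error $O(\ell^{-3/4})$.
From \eqref{eq:Phi},
\[
\Phi=\frac23\gamma_k^3-\gamma_kx-\frac{it}2-I_k\log\frac{it}{4\gamma_kx}
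-\sum_{j>r,\ j\ne k}I_j\log\frac{|\gamma_k-\gamma_j|}{\gamma_k+\gamma_j}-\pi i\,n_k .
\]
So Lemma \ref{lem:pole} applies with
$\Lambda=\exp(\frac{\pi i}4+i\phi_k^+-\frac\pi2I_k-\pi n_k)$. It gives
$b_k=i\Lambda A_k/\Gamma(1-iI_k)+O(R^{-1})$, which is \eqref{eq:A}.

\medskip\noindent
$\bullet$ \underline{Computation of $\hat g_k$ for $k<r$.}
Now $\kappa(\ve_k)=i\gamma_k$. Put $t=-x(\lambda-\ve_k)/\gamma_k$, so that
$\arg t=-\frac\pi6$ on the ray. We again obtain $(C_1^-)$ with an error
$O(\ell^{-3/4})$, this time with $w=O(x^{-1})$. For $\gamma>0$,
\[
\log\frac{i\gamma_k-\gamma}{i\gamma_k+\gamma}=2i\arctan\frac{\gamma}{\gamma_k},
\]
and hence $-i\Phi=-\psi_k-t/2$. We apply the last assertion of Lemma
\ref{lem:pole}. Replacing $t^{N(w)}$ by $|\lambda-\ve_k|^{N(w)}$ costs a factor
$1+O(x^{-2}\log x)$, and returning from $\tilde\Psi$ to $\Psi$ costs a factor
$1+O(\ell^{-1/4})$. Therefore
\[
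\hat g_k=e^{\pi i/4}e^{-\psi_k}(i\gamma_k)^{-\sigma_3/2}\bigl(e_-+O(R^{-1})\bigr),
\]
which is \eqref{eq:B}.

\medskip\noindent
$\bullet$ \underline{Computation of $b_r$.}
Put $t=-ix\kappa$, so that $\arg t=-\frac\pi{12}$ on the ray. For $1\le|t|\le R$
the matrix of the system is
$-(\ell/\kappa)J+\sigma_3/(4\lambda)+O(\ell^{1/4}/\kappa)$. In the variable $t$
this is $(C_2)$ with an error $O(\ell^{-3/4})$. Moreover $-i\Phi=-t-\pi n_r$. By
Lemma \ref{lem:match},
\[
g=e^{\pi i/4}e^{-\pi n_r}\bigl(y^0+O(R^{-1})\bigr)\qquad\text{at }|t|=1.
\]
To reach $\lambda=0$ we use the variable $\zeta=\ell^2\lambda$ and the vector
$\ell^{-\sigma_3/2}\tilde\Psi=(it/2)^{-\sigma_3/2}y$. For bounded $\zeta$ the
matrix \eqref{eq:shear} becomes
\[
\frac{N(w)}{\zeta}+\begin{pmatrix}0&0\\-1&0\end{pmatrix}+O(\ell^{-3/4}),\qquad
w=\begin{pmatrix}u_r/\sqrt\ell\\0\end{pmatrix}
=\begin{pmatrix}\sigma\\0\end{pmatrix}+O(\ell^{-3/4}),
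\]
with a holomorphic error. Without the error terms this is $(C_2)$ in the new
variables. As in the proof of Lemma \ref{lem:pole}, we may compute the Wronskian
$b_r$ for that equation, at the cost of $O(R^{-1})$. By Lemma
\ref{lem:models}(i) and $tK_1(t)\to1$,
\[
\lim_{t\to0}\omega\bigl((\sigma,0)^{\rm T},(it/2)^{-\sigma_3/2}y^0\bigr)
=\frac{\sigma e^{3\pi i/4}}{\sqrt{2\pi}} .
\]
This gives \eqref{eq:C}.

\medskip\noindent
$\bullet$ \underline{Computation of $Z_n$.}
Put $t=\ell^{-1/4}(\lambda-\ell)$. By \eqref{eq:gauge2}, in the disc $|t|\le R$
the system is $(C_3)$ with $A=A_r$ and an error $O(R^2\ell^{-3/4})=O(R^{-2})$.
Since $R^3\ell^{-3/4}=O(R^{-1})$, on both rays from $\ell$ we have
\[
\Phi=-\frac43\ell^{3/2}+\frac{t^2}2-2I_r\log\frac t{4\ell^{3/4}} .
\]
We apply Lemma \ref{lem:match} to both solutions in \eqref{eq:gwkb}, and continue
them from $|t|=1$ to $t=0$. As $\ell\in\Delta_n$, Lemma \ref{lem:models}(ii) gives
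\[
Z_n=\omega(g,f^*)=i\,\cS(\sqrt2A_r)\,
\exp\Bigl(\frac{8i}3\ell^{3/2}-2iI_r\log(32\ell^{3/2})\Bigr)+O(R^{-1}).
\]
The exponential equals $e^{i\phi_r^+}$, and $\cS$ commutes with rotations. This
proves \eqref{eq:D}, and hence Proposition \ref{prop:plus}. \qed

\subsection{Small phase points}

\begin{prop}\label{prop:small}
Let $v_k=z_k/x$ for all $k$, with $z$ bounded. Then, uniformly as $x\to+\infty$,
\[
\hat g_k=\frac1{\sqrt2}\,e^{-\frac23(x-\ve_k)^{3/2}}\,(x-\ve_k)^{-\sigma_3/4}
\bigl((1,-1)^{\rm T}+O(R^{-1})\bigr).
\]
\end{prop}
\begin{proof}
We return to the gauge \eqref{eq:gauge1}, where now $\kappa_k=i(x-\ve_k)^{1/2}$.
Take $\Phi=\frac23\kappa^3$ and $t=2i\kappa_k(\lambda-\ve_k)$. On the ray of
direction $\frac{5\pi}6$ from $\ve_k$ we have $\arg t=-\frac\pi6$, and Lemma
\ref{lem:wkb} gives the first formula of \eqref{eq:gwkb}. For $|t|\le R$ the
system is $(C_1^-)$ with $w=O(x^{-3/4})$ and a holomorphic error $O(x^{-1/2})$.
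Also $-i\Phi=-\frac23(x-\ve_k)^{3/2}-t/2+O(R^{-1})$ there. We conclude as in the
proof of \eqref{eq:B}.
\end{proof}


\section{Derivation of the connection formula through the monodromy data of $(L)$}

\subsection{Solutions with prescribed behavior at $+\infty$}

\begin{prop}\label{prop:exist}
Let $r\le n$, $\sigma=\pm1$, $a^0\in\RR^{r-1}$ and $\beta\in\CC^{n-r+1}$. There
is exactly one solution of $(P_n)$ whose monodromy data satisfy
\begin{equation}\label{eq:star}
\begin{gathered}
b_k=0,\quad a_k=a_k^0\quad(k<r),\qquad \sigma b_r<0,\\
Z_n=i\,\cS(\sqrt2\,\beta_r),\qquad
\sqrt{2\pi}\,b_k=i\,\cS(\beta_k)e^{-\pi n_k}\quad(k>r).
\end{gathered}
\end{equation}
It is of type $r$ and satisfies \eqref{eq:plus1}--\eqref{eq:plus3}, with
\begin{equation}\label{eq:ck}
c_k=\frac{a_k^0}{\sqrt{2\gamma_k}}\exp\Bigl(-\frac23\gamma_k^3-2\pi I_r
-2\sum_{j>r}I_j\arctan\frac{\gamma_j}{\gamma_k}\Bigr).
\end{equation}
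\end{prop}
\begin{proof}
We first show that \eqref{eq:star} determines $a$. By \eqref{eq:type} and
\eqref{eq:br}, $b_r$ is real and the type is $r$. The identity
$2\pi\sum_k|b_k|^2=G_n=1-|Z_n|^2$ and the sign condition determine $b_r$. So all
$G_k$ are known, and $G_k>0$ for $k\ge r$. The relations
\[
a_k=i(\bar b_k-\bar Z_kb_k)/G_k,\qquad Z_{k-1}=Z_k+2\pi i\,\bar a_kb_k
\]
now give $a_n,a_{n-1},\dots,a_r$ in turn. Uniqueness follows from Proposition
\ref{prop:inj}.

For existence we assume $\ve_r=0$. To $(z,\beta')$ near $(0,\beta)$ we attach the
phase point \eqref{eq:point+} and put
\[
T_x(z,\beta')=\Bigl(\bigl(x(v_k-a_k^0\re\hat g_k)\bigr)_{k<r},\ Z_n,\
\bigl(\sqrt{2\pi}\,b_k\bigr)_{k>r}\Bigr).
\]
This map is continuous. By \eqref{eq:B} the vectors $\hat g_k$ are exponentially
small. Hence Proposition \ref{prop:plus} gives $T_x=T+O(R^{-1})$, where
\[
T(z,\beta')=\Bigl(z,\ i\,\cS(\sqrt2\,\beta'_r),\
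\bigl(i\,\cS(\beta'_k)e^{-\pi n_k(\beta')}\bigr)_{k>r}\Bigr).
\]
The map $T$ is a diffeomorphism onto an open set, since
$\beta'_r,\beta'_n,\beta'_{n-1},\dots,\beta'_{r+1}$ can be recovered smoothly in
this order. By Lemma \ref{lem:fix}, for every large $x$ there is
$(z,\beta')=(0,\beta)+O(R^{-1})$ with $T_x(z,\beta')=T(0,\beta)$.

By Lemma \ref{lem:decay}, the corresponding phase point has $b_k=0$, $a_k=a_k^0$
and $v_k=a_k^0\hat g_k$ for $k<r$. Its $b_r$ is then real, and $\sigma b_r<0$ by
\eqref{eq:C}. So it satisfies \eqref{eq:star}. By uniqueness and Proposition
\ref{prop:const}, these points lie on one solution for all large $x$.

Finally, $q=O(\ell^{-1/4})$ and
$\sigma u_r=\ell^{1/2}+\ell^{-1/4}\re A_r+O(\ell^{-1/2})$ in \eqref{eq:point+}.
Replacing $\beta'$ by $\beta$ changes the phases by $O(\eta_x)$, so we obtain
\eqref{eq:plus2} and \eqref{eq:plus3}. The exact relation $v_k=a_k^0\hat g_k$ and
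\eqref{eq:B} give \eqref{eq:plus1} with \eqref{eq:ck}.
\end{proof}

\subsection{Proof of Theorems \ref{th:plus} and \ref{th:conn}}

Let $u$ be any solution of type $r\le n$. By \eqref{eq:type} and \eqref{eq:br},
$b_k=0$ and $a_k\in\RR$ for $k<r$, and $\sigma b_r<0$ for $\sigma=\sgn\im s_r$.
Hence $G_k>0$ for $k\ge r$, and $|Z_k|<1$ by \eqref{eq:det}. For $k>r$ we have
$2\pi|b_k|^2/G_k=1-G_{k-1}/G_k<1$. We can therefore define $\beta$ by
\begin{equation}\label{eq:beta}
i\,\cS(\sqrt2\,\beta_r)=Z_n,\qquad i\,\cS(\beta_k)=(2\pi/G_k)^{1/2}\,b_k\quad(k>r).
\end{equation}
Taking moduli, we get $e^{-4\pi I_r}=G_n$ and $e^{-2\pi I_k}=G_{k-1}/G_k$.
Consequently $G_k=e^{-2\pi n_k}$ for $k\ge r$, and $u$ satisfies \eqref{eq:star}
with $a_k^0=a_k$.

Proposition \ref{prop:exist} now gives the asymptotic formulas of Theorem
\ref{th:plus}(i). These formulas determine $r$, $\sigma$, $c$ and $\beta$, and
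\eqref{eq:ck} is a bijection between $a^0$ and $c$ for fixed $\beta$. So the last
assertion of Theorem \ref{th:plus}(i) also follows from Proposition
\ref{prop:exist}.

Formula \eqref{eq:conn1} has just been obtained. Formula \eqref{eq:conn2} results
from \eqref{eq:beta} and \eqref{eq:b}, because
\[
F_{k-1}G_k=\frac{F_{k-1}}{F_k}\,(1-|Z_k|^2)=\frac{1-|Z_k|^2}{1-|s_k|^2}.
\]
For real $s_k$, \eqref{eq:s} and \eqref{eq:Fnu} give
\begin{equation}\label{eq:areal}
\sqrt{2\pi}\,a_k=s_k\exp\Bigl(\pi\sum_{j\ge k}\nu_j\Bigr).
\end{equation}
Substituting this into \eqref{eq:ck} yields \eqref{eq:conn3}.

It remains to treat type $n+1$. By Theorem \ref{th:minus}, these solutions
correspond bijectively to the values $a=a^0\in\RR^n$. Fix $a^0$, put $v_k=z_k/x$,
and let $T_x(z)=(x(v_k-a_k^0\re\hat g_k))_{k\le n}$. By Proposition
\ref{prop:small}, $T_x(z)=z+o(1)$ uniformly for bounded $z$. So $T_x$ has a zero
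near the origin for every large $x$. By Lemma \ref{lem:decay} and Proposition
\ref{prop:inj}, this zero is the phase point of the solution with $a=a^0$, and
$v_k=a_k\hat g_k$. Since
${\rm Ai}(t)=(2\sqrt\pi)^{-1}t^{-1/4}e^{-\frac23t^{3/2}}(1+O(t^{-3/2}))$,
Proposition \ref{prop:small} gives
\[
u_k=\sqrt{2\pi}\,a_k\,{\rm Ai}(x-\ve_k)\bigl(1+O(R^{-1})\bigr).
\]
With \eqref{eq:areal}, this proves part (ii) of both theorems. \qed

\begin{rem}
For a solution of type $r\le n$, the equalities $G_r=2\pi b_r^2=e^{-2\pi n_r}$
give the sum rule
\[
2I_r+\sum_{k>r}I_k=\sum_{k\ge r}\nu_k-\frac1\pi\log|2\im s_r| .
\]
Thus the total outgoing action diverges logarithmically in $\im s_r$ as the
initial data approach a cell of higher type.
\end{rem}


\appendix
\section{Estimates along the rays}

We verify (a)--(c) of Lemma \ref{lem:wkb} with $\delta=O(R^{-1})$. Each ray is
written as $\lambda_0+\rho e^{i\chi}$, $\rho\ge\rho_0$, where $\rho_0$
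corresponds to $|t|=R$. In each case we give a main term $\Theta_0$ and a
function $\delta(\rho)\to0$ such that
\begin{equation}\label{eq:app}
|\Theta-\Theta_0|+|M|\lesssim\delta(\rho)|\Theta_0|,\qquad
\sup_{\rho\ge\rho_0}\delta(\rho)
+\int_{\rho_0}^\infty\delta(\rho)\frac{d\rho}\rho\lesssim R^{-1}.
\end{equation}
The first bound will also hold on the discs of radius $\rho/10$ about the points
of the ray. Cauchy's inequality then gives
$|(M/\Theta)'|\lesssim\delta(\rho)/\rho$, and (b) follows. For (a) it is enough
that $|\arg(\mp i\Theta_0e^{i\chi})|\le\frac\pi3$.

\subsection{The rays of Propositions \ref{prop:minus} and \ref{prop:small}}

Here $\Theta_0=\kappa$, $|\kappa|^2\asymp|x|+\rho$, $|\lambda-\ve_j|\ge\rho/2$ and
$\rho_0\asymp R|x|^{-1/2}$. By \eqref{eq:gauge1}, \eqref{eq:app} holds with
\[
\delta(\rho)=\frac1{\rho|\kappa|}+\frac1{|x|^{1/2}|\kappa|^2}.
\]
Moreover
$\int|\Omega-\Theta|\,d\rho\lesssim\int\delta^2|\kappa|\,d\rho\lesssim R^{-1}$.
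In Proposition \ref{prop:minus} we have $\Phi'=\Theta$. In Proposition
\ref{prop:small} we have $|\Phi'-\Theta|\lesssim(x\rho|\kappa|)^{-1}$, whose
integral is $O(x^{-3/2}\log x)$. This proves (c). The argument of
$\mp i\Theta_0e^{i\chi}$ lies in $[0,\frac\pi4]$ in the first case and in
$[-\frac\pi4,-\frac\pi6]$ in the second. This proves (a).

\subsection{The rays of Proposition \ref{prop:plus}}

Here $\Theta_0=(\lambda-\ell)/\kappa$ and $\kappa=\lambda^{1/2}$. For
$\chi=\frac{5\pi}6$ we have $\arg(\lambda-\ell)\in[\frac{5\pi}6,\pi]$ and
$\arg\kappa\in[0,\frac\pi2]$, so $|\arg(i\Theta_0e^{i\chi})|\le\frac\pi3$. For
$\chi=-\frac\pi4$ this argument lies in $[0,\frac\pi8]$. Hence (a) holds.

Put
\[
d=\min_j|\lambda-\ve_j|,\qquad D=|\lambda-\ell|,\qquad
\mu=\ell^{-1/4}+\ell^{1/4}|\kappa|^{-1}.
\]
By \eqref{eq:gauge2}, each of $P$, $m_1+q$ and $m_2-\xi/\kappa$ is $O(1/d)$, while
$q$, $\xi/\kappa$ and $q^2/\kappa$ are $O(\mu)$. So the first bound in
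\eqref{eq:app} holds for any $\delta(\rho)\gtrsim(d^{-1}+\mu)|\kappa|/D$. The
orders of magnitude and our choices of $\delta$ are as follows:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
\lambda_0&\rho_0&d&|\lambda|&D&\delta(\rho)\\ \hline
\ve_k\ne0&R/\ell&\rho&1+\rho&\ell+\rho&
\frac{(1+\rho)^{1/2}}{\rho\ell}+\frac{\ell^{-1/4}}{(\ell+\rho)^{1/2}}\\
0&(R/\ell)^2&\rho&\rho&\ell+\rho&
\frac1{\rho^{1/2}\ell}+\frac{\ell^{-1/4}}{(\ell+\rho)^{1/2}}\\
\ell&R\ell^{1/4}&\ell+\rho&\ell+\rho&\rho&
\frac{(\ell+\rho)^{1/2}}{\ell^{1/4}\rho}
\end{array}
\]
In each row $\sup\delta+\int\delta\,d\rho/\rho=O(R^{-1}+\ell^{-3/8})$, which
proves \eqref{eq:app}.

For (c), put $K=2I_r\sqrt\ell/(\kappa(\lambda-\ell))$. Then $K=O(\mu)$, because
$D\ge\ell^{1/4}$. By \eqref{eq:Phi}, the derivative $\Phi'$ differs from
$\Omega_0=\Theta_0-P-K$ only by the terms of $P$ with $j<r$. The integral of
their moduli is $O(\ell^{-2}\log\ell)$. Using $\xi^2+\ell q^2=4I_r\sqrt\ell$, we
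find
\begin{align*}
\Omega^2&=(\Theta_0-P)^2-\frac{4I_r\sqrt\ell}\lambda
+O\Bigl(\frac1{d^2}+\frac\mu d+\frac1{\ell|\lambda|}\Bigr),\\
\Omega_0^2&=(\Theta_0-P)^2-\frac{4I_r\sqrt\ell}\lambda+2PK+K^2 .
\end{align*}
Since $|\Omega+\Omega_0|\asymp D/|\kappa|$ and $d\gtrsim\rho$, it follows that
\[
|\Omega-\Omega_0|\lesssim\frac{\delta(\rho)}\rho
+\frac1{|\kappa|D}\Bigl(\frac1\ell+\frac\ell{D^2}\Bigr).
\]
The integral of the last term is $O(\ell^{-3/2})$ in the first two rows of the
table and $O(R^{-2})$ in the third. Together with \eqref{eq:app}, this proves (c).


\end{document}
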